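\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

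\title[Almost-sure scattering for the 3D cubic NLS]{Almost-sure scattering for the cubic Schr\"odinger equation in 3D: regularity above $1/4$, and non-radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost-sure global existence and scattering for the defocusing cubic Schr\"odinger equation on $\R^3$ with large Wiener randomized data of supercritical regularity. For radial profiles in $H^s$ we reach $s>1/4$, and the nonlinear part of the solution scatters in $H^1$. The earlier thresholds were $3/7$, due to Camps, and $17/40$, due to Shen, Soffer and Wu. Radial symmetry can be replaced by angular regularity of any order $0<\alpha\le1/2$, provided that $s>(1-\alpha)/2$. Both statements follow from a deterministic scattering theorem for data which are the sum of a subcritical function and of a rough function whose free evolution gains derivatives in $L^2_tL^\infty_x$. The proof extends the directional interaction estimate of Su and Zhao to an equation with a supercritical forcing term.
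\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of rough solutions to
\begin{equation}\label{eq:nls}\tag{NLS}
\begin{cases}
i\partial_tu+\Delta u=\NL(u):=|u|^2u,\qquad (t,x)\in\R\times\R^3,\\
u(0)=u_0.
\end{cases}
\end{equation}
Smooth solutions conserve the mass $\norm{u}_{L^2}^2$ and the energy
\[
\frac12\int_{\R^3}|\nabla u|^2\,dx+\frac14\int_{\R^3}|u|^4\,dx .
\]
The rescaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{1/2}$ norm of the data. We are interested in large data in $H^s$ with $s<1/2$, where the Cauchy problem is ill-posed~\cite{CCT}.

\subsection{Known results}

\subsubsection{Scattering below the energy space}
Bourgain~\cite{Bourgain} constructed global solutions in $H^\sigma$ for $\sigma>11/13$. Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT} obtained scattering for $\sigma>4/5$ by combining the I-method with the interaction Morawetz inequality. Dodson~\cite{Dodson} covered the whole subcritical range $\sigma>1/2$ for radial data, and Su and Zhao~\cite{SZ} recently did so without symmetry. Their main tool is a bilinear estimate for the nonlinear solution which is uniform in the length of the time interval.

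\subsubsection{Probabilistic Cauchy theory}
Following the ideas of Bourgain and of Burq and Tzvetkov~\cite{BT}, one can go below the critical regularity by randomizing the data.

\begin{definition}[Wiener randomization]
Fix $\psi\in C_c^\infty(\R^3)$ with $\sum_{k\in\Z^3}\psi(\cdot-k)=1$, and let $Q_k$ be the Fourier multiplier with symbol $\psi(\cdot-k)$. Let $(g_k)_{k\in\Z^3}$ be independent standard complex Gaussian variables. For $f_0\in L^2(\R^3)$ we set
\[
f_0^\omega=\sum_{k\in\Z^3}g_k(\omega)Q_kf_0 .
\]
\end{definition}

This operation improves integrability, but not Sobolev regularity. B\'enyi, Oh and Pocovnicu~\cite{BOP} proved almost-sure local well-posedness, and a small data scattering result, for $f_0\in H^s$ with $s>1/4$. The local theory was later extended to smaller $s$, see~\cite{BOP2,SSW}.

\subsubsection{Globalization for large random data}
For the energy-critical equation on $\R^4$ with a radial profile, almost-sure scattering is due to Killip, Murphy and Visan~\cite{KMV} and to Dodson, L\"uhrmann and Mendelson~\cite{DLM19}, following the work~\cite{DLM20} on the wave equation. Spitz~\cite{Spitz} treated non-radial profiles with a richer randomization, close to that of Burq and Krieger~\cite{BK}.

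For~\eqref{eq:nls}, Camps~\cite{Camps} proved that if $f_0\in H^s$ is radial and $s>3/7$, then almost surely the solution with data $f_0^\omega$ is global and $u-\e^{it\Delta}f_0^\omega$ scatters in $H^\sigma$, for $6/7<\sigma<2s$. Independently, Shen, Soffer and Wu~\cite{SSW} obtained scattering of this remainder in $H^1$. In the current version of their paper the condition is $s>17/40$, again for radial $f_0$, and they raise the question of lowering it to $1/3$ or beyond. To our knowledge these are the best results for large data under the Wiener randomization.

\subsection{Main result and outline of the proof}

Let $\mathcal Y_\ell\subset L^2(\Sp)$ be the space of spherical harmonics of degree $\ell$, and let $\Pi_\ell$ be the corresponding projector on $L^2(\R^3)$, acting in the angular variable. We measure angular regularity by
\[
\norm{f}_{H^{s,\alpha}}^2=\sum_{\ell\ge0}(1+\ell)^{2\alpha}\norm{\Pi_\ell f}_{H^s}^2 .
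\]

\begin{theorem}\label{thm:main}
Let $0\le\alpha\le1/2$, $1/2<\sigma\le1$ and
\begin{equation}\label{eq:range}
s>(1-2\alpha)\sigma+\frac\alpha2 .
\end{equation}
Let $f_0\in H^{s,\alpha}$. For almost every $\omega$, equation~\eqref{eq:nls} with $u_0=f_0^\omega$ has a unique global solution such that
\[
u-\e^{it\Delta}f_0^\omega\in C(\R;H^\sigma),\qquad u\in L^4_{\mathrm{loc}}(\R;L^4(\R^3)).
\]
This solution belongs to $L^4(\R\times\R^3)$, and there exist $u_\pm\in H^\sigma$ with
\[
\lim_{t\to\pm\infty}\norm{u(t)-\e^{it\Delta}(f_0^\omega+u_\pm)}_{H^\sigma}=0 .
\]
In particular, the conclusion holds
\begin{enumerate}
\item[(a)] with $\sigma=1$, for every radial $f_0\in H^s$ with $s>1/4$, and more generally for every $f_0\in H^{s,1/2}$ with $s>1/4$;
\item[(b)] with some $\sigma>1/2$, for every $f_0\in H^{s,\alpha}$ with $s>(1-\alpha)/2$.
\end{enumerate}
\end{theorem}

Part (a) lowers the thresholds of~\cite{Camps,SSW} to the exponent of the small data theory of~\cite{BOP}. Part (b) shows that any positive amount of angular regularity gives a supercritical result, with no symmetry. The case $\alpha=0$ is contained in~\cite{SZ}. We do not reach $s\le1/2$ when $\alpha=0$, and we do not claim that $1/4$ is optimal.

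No angular hypothesis is needed if the angular variable is randomized as well, in the spirit of~\cite{BK,Spitz}. Let $(\mathsf U_\ell)$ be independent Haar distributed unitary maps of the spaces $\mathcal Y_\ell$, independent of $(g_k)$, and let $\mathcal U=\bigoplus_\ell \mathsf U_\ell$ act in the angular variable.

\begin{theorem}\label{thm:haar}
Let $s>1/4$ and let $f_0\in H^s$ be arbitrary. Almost surely, the conclusion of Theorem~\ref{thm:main} holds with $\sigma=1$ for the data $(\mathcal Uf_0)^\omega$.
\end{theorem}

Both theorems are consequences of a deterministic one. For $0<\delta\le1/8$ we put $a=3/4+\delta$, and we let $Z_\delta$ be the space with norm
\[
\norm{z_0}_{Z_\delta}=\norm{z_0}_{H^{1/4+\delta}}+\sup_{K\ge1}K^{a}\norm{P_K\e^{it\Delta}z_0}_{L^2_tL^\infty_x(\R\times\R^3)} ,
\]
where $P_K$ denotes the Littlewood--Paley projectors.

\begin{theorem}\label{thm:det}
Let $1/2<\sigma\le1$ and $0<\delta\le1/8$. Let $u_0=v_0+z_0$ with $\norm{v_0}_{H^\sigma}+\norm{z_0}_{Z_\delta}\le A$. Then~\eqref{eq:nls} has a unique global solution $u\in L^4_{\mathrm{loc}}(\R;L^4)$ such that $v=u-\e^{it\Delta}z_0$ belongs to $C(\R;H^\sigma)$. It satisfies
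\[
\norm{v}_{L^\infty(\R;H^\sigma)}+\norm{u}_{L^4(\R\times\R^3)}\le C(\sigma,\delta,A),
\]
and $\e^{-it\Delta}v(t)$ converges in $H^\sigma$ as $t\to\pm\infty$.
\end{theorem}

\subsubsection{Outline of the proof}
Write $u=z+v$ with $z=\e^{it\Delta}z_0$. As in~\cite{Camps}, we run a double bootstrap on the $L^4_{t,x}$ norm of $u$ and on an energy of $v$ truncated at a large frequency $N$. As in~\cite{OOP,Camps}, the potential part of this energy contains the forcing term. Suppose that the energy is at most $E$, so that the Morawetz inequality suggests $\norm{u}_{L^4_{t,x}}^4\lesssim E^{1/2}$. The leading contribution of $z$ to the energy increment, which already appears in~\cite{Camps,SSW}, is then
\[
\norm{\nabla P_{\le N}z}_{L^2_tL^\infty_x}\norm{\nabla P_{\le N}v}_{L^\infty_tL^2_x}\norm{u}_{L^4_{t,x}}^2\lesssim N^{1-a}E^{3/4}.
\]
By scaling, the frequencies above $N$ can be perturbative only if $N\gg E$. We work at the edge of this range, with $E=N^{1-\eps}$. The above term is then smaller than $E$ because $a>3/4$. For radial profiles one can take any $a<s+1/2$, and this explains the threshold $1/4$.

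With this choice we cannot afford to add up errors over short time intervals. We estimate instead the products $u\,P_Mv$ in $L^2_{t,x}$ on the whole interval. The method is that of Su and Zhao~\cite{SZ}, a relative of the bilinear virial identities of Planchon and Vega~\cite{PV}. From~\cite{SZ} we take the pairing of high-frequency mass with low-frequency energy across hyperplanes, the band-limited weight, the supremum over translations, the transverse trace inequality and the induction on frequency. Their estimates concern solutions in $H^\sigma$ with $\sigma>1/2$ and do not apply to $u$, so we give complete proofs.

The additional work concerns the forcing term. At each frequency $K$ we move the part of $z$ below $K^{1/3}$ into the kinetic energy, and we treat the rest in $L^2_tL^\infty_x$. This gives a bilinear estimate (Proposition~\ref{prop:bilinear}) which is weaker than the one for free waves, but decays fast enough to keep $v$ in $H^1$. Finally, since Theorem~\ref{thm:det} allows a large component $v_0\in H^\sigma$, we can put the high angular frequencies of $f_0$ there. This yields the range~\eqref{eq:range}.

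\subsubsection{Organization of the paper}
Section~\ref{sec:prob} contains the linear and probabilistic estimates. Section~\ref{sec:cauchy} reduces Theorem~\ref{thm:det} to a priori bounds for smooth solutions. We establish the almost conservation laws in Section~\ref{sec:cons} and the bilinear estimate in Section~\ref{sec:bil}. The bootstrap is closed in Section~\ref{sec:final}.

\subsection*{Notations}
The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. For $\lambda>0$, the multiplier $P_{\le\lambda}$ has symbol $\chi(\xi/\lambda)$, and $P_{>\lambda}=1-P_{\le\lambda}$. The letters $K,M,N$ denote dyadic integers. We set $P_1=P_{\le1}$ and $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$. We write $\tau_hg=g(\cdot+h)$ for spatial translations, and $H^\infty=\bigcap_kH^k$. Solutions are understood in the sense of the Duhamel formula.

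\section{Preliminaries and probabilistic estimates}\label{sec:prob}

\subsection{The free Schr\"odinger evolution}
A pair $(q,r)$ is admissible if $2\le q\le\infty$ and $2/q+3/r=3/2$. We use the Strichartz estimates of Keel and Tao~\cite{KT}: for admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\begin{equation}\label{eq:strichartz}
\norm{g}_{L^q_tL^r_x}\lesssim\norm{g(0)}_{L^2}+\norm{(i\partial_t+\Delta)g}_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\end{equation}
We also use the local smoothing estimate~\cite{CS,KPV}: for all $R>0$,
\begin{equation}\label{eq:smoothing}
\int_\R\int_{|x|\le R}|\e^{it\Delta}f|^2\,dx\,dt\lesssim R\,\norm{f}_{\dot H^{-1/2}}^2 .
\end{equation}

\begin{lemma}\label{lem:z}
Let $\norm{z_0}_{Z_\delta}\lesssim1$ and $z=\e^{it\Delta}z_0$. For $\lambda\ge1$ and $j\in\{1,2\}$,
\begin{gather*}
\norm{P_{>\lambda}z}_{L^2_tL^\infty_x}\lesssim\lambda^{-a},\qquad
\norm{\nabla^jP_{\le\lambda}z}_{L^2_tL^\infty_x}\lesssim\lambda^{j-a},\\
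\norm{P_{\le\lambda}z}_{L^\infty_{t,x}}\lesssim\lambda^{1-a},\qquad
\norm{z}_{L^\infty_tL^4_x}+\norm{z}_{L^4_{t,x}}\lesssim1 .
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows by summing dyadic blocks. The time frequencies of $P_Kz$ are $O(K^2)$, so Bernstein's inequality in time gives $\norm{P_Kz}_{L^\infty_{t,x}}\lesssim K\norm{P_Kz}_{L^2_tL^\infty_x}\lesssim K^{1-a}$. Interpolating with $\norm{P_Kz}_{L^\infty_tL^2_x}\lesssim K^{-1/4-\delta}$, we get $\norm{P_Kz}_{L^\infty_tL^4_x}\lesssim K^{-\delta}$ and $\norm{P_Kz}_{L^4_{t,x}}\lesssim K^{-a/2}$. It remains to sum over $K$.
\end{proof}

\subsection{Smoothing for randomized data}
The next lemma is a variant of the radial square function estimates of~\cite{DLM20,DLM19,Camps}.

\begin{lemma}\label{lem:square}
Let $4<q<\infty$ and $\beta=2-4/q>1$. Let $f\in L^2$, and write $F(t,r,\theta)=(\e^{it\Delta}f)(r\theta)$ for $\theta\in\Sp$. Then
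\[
\EE\norm{\e^{it\Delta}f^\omega}_{L^2_tL^q_x}^2\lesssim_q\int_\R\int_0^\infty\min\Big\{\norm{F(t,r,\cdot)}_{L^2(\Sp)}^2,\ \jb r^{-\beta}\norm{F(t,r,\cdot)}_{L^q(\Sp)}^2\Big\}r^2\,dr\,dt .
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $g=\e^{it\Delta}f$ and $S=\sum_k|Q_kg|^2$. The moment bounds for Gaussian variables give $\EE\norm{g^\omega}_{L^q}^2\lesssim_q\norm{S}_{L^{q/2}}$. Up to a constant, the numbers $Q_kg(x)$ are the Fourier coefficients of the $2\pi$-periodization of $y\mapsto\check\psi(y)g(x-y)$. By Parseval's identity and Cauchy--Schwarz,
\[
S(x)\lesssim\int\jb{x-y}^{-4}|g(y)|^2\,dy=\int_0^\infty T_r\big(|F(t,r,\cdot)|^2\big)(x)\,r^2\,dr,
\]
where $T_r\phi(x)=\int_{\Sp}\jb{x-r\theta}^{-4}\phi(\theta)\,d\theta$. The operator $T_r$ maps $L^1(\Sp)$ to $L^1\cap L^\infty(\R^3)$ with norm $O(1)$, and $L^\infty(\Sp)$ to $L^\infty(\R^3)$ with norm $O(\jb r^{-2})$. Hence
\[
\norm{T_r\phi}_{L^{q/2}}\lesssim\min\big\{\norm{\phi}_{L^1(\Sp)},\ \jb r^{-\beta}\norm{\phi}_{L^{q/2}(\Sp)}\big\}.
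\]
We conclude by Minkowski's inequality in $r$ and integration in $t$.
\end{proof}

\begin{proposition}\label{prop:split}
Under the hypotheses of Theorem~\ref{thm:main} there is $\delta\in(0,1/8]$ such that $f_0^\omega\in H^\sigma+Z_\delta$ almost surely. Under those of Theorem~\ref{thm:haar} there is $\delta\in(0,1/8]$ such that $(\mathcal Uf_0)^\omega\in H^1+Z_\delta$ almost surely.
\end{proposition}

\begin{proof}
The operators $\Pi_\ell$ and $\mathcal U$ commute with radial Fourier multipliers. The randomization does not enlarge the spectrum, and $\EE\norm{f^\omega}_{H^\rho}^2\lesssim\norm f_{H^\rho}^2$ for all $\rho$.

Write $\Pi_{\le\Lambda}=\sum_{1+\ell\le\Lambda}\Pi_\ell$. Suppose that $f=\Pi_{\le\Lambda}f$ has spectrum in $K/2\le|\xi|\le2K$, with $K\ge2$. Bernstein's inequality on the sphere reads $\norm{F}_{L^q(\Sp)}^2\lesssim\Lambda^\beta\norm F_{L^2(\Sp)}^2$. Lemma~\ref{lem:square}, and~\eqref{eq:smoothing} with $R=2^j\Lambda$, $j\ge0$, then give
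\[
\EE\norm{\e^{it\Delta}f^\omega}_{L^2_tL^q_x}^2\lesssim_q\iint\jb{x/\Lambda}^{-\beta}|\e^{it\Delta}f|^2\,dx\,dt\lesssim_q\frac\Lambda K\norm f_{L^2}^2 .
\]
By Bernstein's inequality in $x$,
\begin{equation}\label{eq:gain}
\EE\norm{\e^{it\Delta}f^\omega}_{L^2_tL^\infty_x}\lesssim_qK^{3/q-1/2}\Lambda^{1/2}\norm f_{L^2}.
\end{equation}

We prove the first statement. There is nothing to do if $s\ge\sigma$. Otherwise $\alpha>0$, and we set $\lambda=(\sigma-s)/\alpha$. Condition~\eqref{eq:range} is equivalent to $s-1/4>\lambda(1/2-\alpha)$. Choose $\delta\in(0,1/8]$ and $q$ such that
\[
2\delta<s-\tfrac14-\lambda\big(\tfrac12-\alpha\big),\qquad \tfrac3q<\delta,
\]
and define
\[
f_{2,K}=\Pi_{\le K^\lambda}P_Kf_0,\qquad f_2=\sum_{K\ge2}f_{2,K},\qquad f_1=f_0-f_2 .
\]
Since $\norm{(1-\Pi_{\le K^\lambda})P_Kf_0}_{L^2}\le K^{-\alpha\lambda}\norm{P_Kf_0}_{H^{0,\alpha}}$, we have $f_1\in H^{s+\alpha\lambda}=H^\sigma$. Hence $f_1^\omega\in H^\sigma$ almost surely. Next we split $f_{2,K}$ into $O(\log K)$ blocks on which $1+\ell\sim\Lambda\lesssim K^\lambda$. Each block has $L^2$ norm $O(K^{-s}\Lambda^{-\alpha})$, so by~\eqref{eq:gain}
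\[
\sum_{K\ge2}K^a\,\EE\norm{\e^{it\Delta}f_{2,K}^\omega}_{L^2_tL^\infty_x}\lesssim\sum_{K\ge2}K^{a+3/q-1/2-s+\lambda(1/2-\alpha)}\log K<\infty .
\]
As $f_2\in H^s\subset H^{1/4+\delta}$, it follows that $f_2^\omega\in Z_\delta$ almost surely.

For the second statement, let $\phi=\sum_\ell\phi_\ell\in L^2(\Sp)$ with $\phi_\ell\in\mathcal Y_\ell$, and let $\theta\in\Sp$. Evaluation at $\theta$ has norm $\sim(\dim\mathcal Y_\ell)^{1/2}$ on $\mathcal Y_\ell$. A coordinate of a uniform random unit vector in $\mathbb C^n$ has $L^q$ norm $O_q(n^{-1/2})$. Thus the variables $(\mathsf U_\ell\phi_\ell)(\theta)$ are independent and symmetric, with $L^q$ norms $O_q(\norm{\phi_\ell}_{L^2})$. By Khintchine's inequality, $\EE\norm{\mathcal U\phi}_{L^q(\Sp)}^2\lesssim_q\norm\phi_{L^2(\Sp)}^2$. Inserting this in Lemma~\ref{lem:square}, we obtain~\eqref{eq:gain} with $\Lambda=1$ for $f=\mathcal UP_Kf_0$, the expectation being taken over both randomizations. We conclude as above, with $2\delta<s-1/4$, $f_1=P_1\mathcal Uf_0$ and $f_2=P_{>1}\mathcal Uf_0$.
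\end{proof}

\section{Cauchy theory for the forced equation}\label{sec:cauchy}

\subsection{Stability}
We only need to compare solutions in $L^2$.

\begin{lemma}\label{lem:stab}
Let $3<p\le4$ and let $J$ be an interval containing $0$. Let $u,\tilde u\in C(J;L^2)$ solve~\eqref{eq:nls}, with norms at most $B$ in $L^4(J\times\R^3)\cap L^\infty(J;L^2\cap L^p)$. Then $\NL(u)\in L^2(J;L^{6/5})$ and
\[
\norm{u-\tilde u}_{L^\infty(J;L^2)}\le C(B,p)\norm{u(0)-\tilde u(0)}_{L^2}.
\]
\end{lemma}

\begin{proof}
Interpolating $L^4_{t,x}$ and $L^\infty_tL^3_x$, we find $u\in L^6_tL^{18/5}_x$, that is, $\NL(u)\in L^2_tL^{6/5}_x$. By~\eqref{eq:strichartz}, all admissible norms of $u$ and $\tilde u$ are finite. Let $\theta\in(0,1)$ solve $5\theta/4+3(1-\theta)/p=1$, and put $1/q=\theta/4$ and $1/r=\theta/4+(1-\theta)/p$. Then $u$ and $\tilde u$ have norm at most $B$ in $L^q_tL^r_x$, with $4<q<\infty$ and $2/q+3/r=1$. The pair defined by $1/q_1=1/2-1/q$ and $1/r_1=1/2-1/r$ is admissible, and
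\[
\norm{\NL(u)-\NL(\tilde u)}_{L^{q_1'}_tL^{r_1'}_x}\lesssim\big(\norm u_{L^q_tL^r_x}^2+\norm{\tilde u}_{L^q_tL^r_x}^2\big)\norm{u-\tilde u}_{L^{q_1}_tL^{r_1}_x}.
\]
We divide $J$ into $C(B,p)$ intervals on which the first factor is small, and we apply~\eqref{eq:strichartz} on each of them.
\end{proof}

\subsection{Conditional scattering}
Data in $H^\infty$ give global solutions in $C(\R;H^\infty)$, by conservation of energy and persistence of regularity~\cite{Cazenave}. In the setting of Theorem~\ref{thm:det}, let $u^n$ be the solution with data $P_{\le n}u_0$, and let $v^n=u^n-P_{\le n}z$, where $z=\e^{it\Delta}z_0$.

\begin{proposition}[Uniform bounds imply scattering]\label{prop:cond}
Assume that
\begin{equation}\label{eq:goal}
\begin{gathered}
\sup_n\big(\norm{v^n}_{L^\infty(\R;H^\sigma)}+\norm{u^n}_{L^4(\R\times\R^3)}\big)\le C(\sigma,\delta,A),\\
\lim_{K\to\infty}\sup_n\norm{P_{>K}v^n}_{L^\infty(\R;H^\sigma)}=0 .
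\end{gathered}
\end{equation}
Then the conclusions of Theorem~\ref{thm:det} hold.
\end{proposition}

\begin{proof}
Let $p=\min\{4,6/(3-2\sigma)\}>3$. By Sobolev's inequality and Lemma~\ref{lem:z}, $u^n$ is bounded in $L^\infty_t(L^2\cap L^p)$. By Lemma~\ref{lem:stab}, $u^n$ converges in $L^\infty(\R;L^2)$ to some $u\in C(\R;L^2)$. It also converges in $L^\infty_tL^3_x$, so $u$ solves~\eqref{eq:nls}. The bounds~\eqref{eq:goal} pass to $u$ and $v=u-z$. Since $\NL(u)\in L^2(\R;L^{6/5})$, estimate~\eqref{eq:strichartz} shows that $\e^{-it\Delta}v(t)$ has limits in $L^2$ as $t\to\pm\infty$. The second line of~\eqref{eq:goal} upgrades continuity and convergence from $L^2$ to $H^\sigma$. Uniqueness follows from Lemma~\ref{lem:stab} on compact intervals.
\end{proof}

\section{Almost conservation laws}\label{sec:cons}

From now on $v_0,z_0\in H^\infty$ and $\norm{v_0}_{H^\sigma}+\norm{z_0}_{Z_\delta}\le A$. We denote by $u=z+v$ the global smooth solution with data $v_0+z_0$, so that
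\[
i\partial_tv+\Delta v=\NL(u),\qquad v(0)=v_0 .
\]
Implicit constants depend only on $\sigma$, $\delta$ and $A$.

\subsection{Setting up the bootstrap}
Let $N$ be large, depending only on $\sigma,\delta,A$, and set
\[
\eps=\min\{\delta,\sigma-\tfrac12\},\qquad E=N^{1-\eps}.
\]
The modified energy is
\[
\mathcal E(t)=\norm{\nabla P_{\le N}v}_{L^2}^2+\frac12\norm{P_{\le N}u}_{L^4}^4+N^{2-2\sigma}\sum_{K>N}K^{2\sigma}\norm{P_Kv}_{L^2}^2 .
\]
Its quadratic part is comparable to $\int|\xi|^2\min\{1,N/|\xi|\}^{2-2\sigma}|\widehat v|^2d\xi$, as in the I-method. In Sections~\ref{sec:cons} and~\ref{sec:bil} all spacetime norms are taken on $J\times\R^3$, where $J=[0,T]$ is an interval on which
\begin{equation}\label{eq:H}\tag{H}
\sup_{t\in J}\mathcal E(t)\le E,\qquad\norm u_{L^4_{t,x}}^4\le N^{1/2}.
\end{equation}
The energy allowed below frequency $K$, the mass allowed above it, and the corresponding critical size are
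\[
E_K=E\max\{1,K/N\}^{2-2\sigma},\qquad m_K=\frac{E_K}{K^2},\qquad\eta_K=(Km_K)^{1/2}.
\]
The sequence $\eta_K$ is nonincreasing, and $m_K/4\le m_{2K}\le m_K/2$. Since $\eta_K^2=E/K$ for $K\le N$ and $\eta_K^2=N^{-\eps}(N/K)^{2\sigma-1}$ for $K\ge N$, we have
\begin{equation}\label{eq:eta}
\begin{gathered}
m_K\ge K^{-2},\qquad K^{-1/2}\le\eta_K\le1\quad(K\ge E),\\
\eta_K\le K^{-\eps/4}\quad(K\ge N^{1-\eps/2}).
\end{gathered}
\end{equation}
Conservation of mass and Plancherel's theorem give, on $J$ and for all $K$,
\begin{equation}\label{eq:L2}
\norm u_{L^2}+\norm v_{L^2}\lesssim1,\qquad\norm{\nabla P_{\le K}v}_{L^2}^2\lesssim E_K,\qquad\norm{P_{>K}v}_{L^2}^2+\norm{P_Kv}_{L^2}^2\lesssim m_K .
\end{equation}
Moreover, for $K\ge E$,
\begin{equation}\label{eq:Lp}
\norm{P_{\le K}u}_{L^4}^4\lesssim E_K,\qquad\norm{P_{\le K}u}_{L^\infty}\lesssim K .
\end{equation}
The first bound follows from~\eqref{eq:H} if $K\le N$. If $K>N$, we use in addition Lemma~\ref{lem:z} and $\sum_{N<M\le K}\norm{P_Mv}_{L^4}\lesssim\sum_{N<M\le K}E_M^{1/4}\eta_M^{1/2}\lesssim E_K^{1/4}$. The second bound follows from Lemma~\ref{lem:z} and $\norm{P_{\le K}v}_{L^\infty}\lesssim K^{1/2}E_K^{1/2}\le K$.

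We now introduce the bilinear quantities
\[
\norm g_\B=\sup_{h\in\R^3}\norm{(\tau_hu)\,g}_{L^2_{t,x}},\qquad d_K=\norm{P_{>K}v}_\B,\qquad D_K=d_K+K^{-a}.
\]
A \emph{copy} of $g$ is a function $\nu*g$, or its complex conjugate, where $\nu$ is a time-independent measure on $\R^3$ of total variation $O(1)$. By Minkowski's inequality, if $\tilde u$ is a copy of $u$ and $\tilde g$ is a copy of $g$, then
\begin{equation}\label{eq:copy}
\norm{\tilde g}_\B+\norm{\tilde u\tilde g}_{L^2_{t,x}}\lesssim\norm g_\B .
\end{equation}
From this, from H\"older's inequality and from Lemma~\ref{lem:z} we obtain
\begin{equation}\label{eq:d}
\norm{P_{>K}u}_\B\lesssim D_K,\qquad\norm{P_Kv}_\B\lesssim d_{K/4},\qquad d_{K'}\lesssim d_K\lesssim N^{1/4}\quad(K'\ge K).
\end{equation}

\begin{lemma}[Commutator estimates]\label{lem:comm}
Let $K\ge E$, $U=P_{\le K}u$, $H=P_{\le K}\NL(u)-\NL(U)$ and $D=D_{K/64}$.
\begin{enumerate}
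\item[(i)] We have $\norm H_{L^2_tL^1_x}\lesssim D$, and $\norm{\tilde uH}_{L^1_{t,x}}\lesssim N^{1/4}D$ for every copy $\tilde u$ of $u$.
\item[(ii)] Let $b$ be bounded on $J\times\R^3$, with spectrum in $|\xi|\le K/32$. If $V$ is one of $K^{-1}\partial_jU$, $K^{-2}\Delta U$, $K^{-2}\NL(U)$, then
\[
\Big|\iint b\,H\overline V\,dx\,dt\Big|\lesssim\norm b_{L^\infty_{t,x}}D^2 .
\]
\item[(iii)] If $g$ is a copy of $P_Kv$ and $G$ is a copy of $P_K\NL(u)$, then $\norm{gG}_{L^1_{t,x}}\lesssim d_{K/16}D_{K/16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_{\le K}$, $u_\lo=P_{\le K/64}u$, $u_\hi=u-u_\lo$, and $\mathcal Lg=2|u_\lo|^2g+u_\lo^2\bar g$. Since $Pu_\lo=u_\lo$ and $P\NL(u_\lo)=\NL(u_\lo)$, we have $H=H_1+H_2$, where
\[
H_1=P\mathcal Lu_\hi-\mathcal LPu_\hi
\]
and $H_2$ collects the terms which are at least quadratic in $u_\hi$. We write $P$ as an average of translations. Then $H_j$ is an average of products of three copies of $u$, of which at least $j$ are copies of $u_\hi$. Part (i) follows from~\eqref{eq:copy}, \eqref{eq:d} and H\"older's inequality.

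For (ii), note that $H_1$ does not change if $u_\hi$ is replaced by $P_{>K/4}u_\hi$. Hence its spectrum lies in $|\xi|\ge3K/16$. Let $V_\lo$ be obtained from $V$ by replacing $u$ with $u_\lo$. The spectrum of $\bar bV_\lo$ lies in $|\xi|\le K/8$, so
\[
\iint bH\overline V=\iint bH_2\overline V+\iint bH_1\overline{(V-V_\lo)} .
\]
If $V$ is linear in $U$, then $V$ is a copy of $u$ and $V-V_\lo$ is a copy of $u_\hi$. If $V=K^{-2}\NL(U)$, then $|V|\lesssim|U|$ and $|V-V_\lo|\lesssim|Pu_\hi|$ by~\eqref{eq:Lp}. In both cases the integrands are dominated by $|b|$ times averages of products of two copies of $u$ and two copies of $u_\hi$. We conclude by Cauchy--Schwarz and~\eqref{eq:copy}.

For (iii), we use $P_K\NL(P_{\le K/16}u)=0$. Thus $G$ is an average of products of two copies of $u$ and one copy of $P_{>K/16}u$, and we argue in the same way.
\end{proof}

\subsection{Modified energy increment}
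We need the energy identity in local form. Given $K\ge E$, set
\begin{equation}\label{eq:w}
U=P_{\le K}u,\qquad w=P_{\le K}v+P_{\le K^{1/3}}z,\qquad\zeta=U-w,
\end{equation}
and
\[
e=|\nabla w|^2+|w|^2+\tfrac12|U|^4,\qquad\widetilde E_K=E_K+K^{1/2}.
\]
The function $\zeta$ is a free wave with $\norm{\nabla^j\zeta}_{L^2_tL^\infty_x}\lesssim K^{j-a}$ for $j=1,2$. Since $z_0\in H^{1/4}$, we have $\norm{P_{\le K^{1/3}}z}_{H^1}^2\lesssim K^{1/2}$. Hence, by~\eqref{eq:L2} and~\eqref{eq:Lp},
\begin{equation}\label{eq:etotal}
\sup_{t\in J}\int e\,dx\lesssim\widetilde E_K .
\end{equation}

\begin{proposition}\label{prop:energy}
We have $\partial_te=\nabla\cdot\mathfrak j+\mathfrak r$, where
\begin{equation}\label{eq:flux}
|\mathfrak j|\lesssim Ke+K^{-1}|\Delta w|^2+K^{-1}|U|^2|\nabla\zeta|^2 ,
\end{equation}
and where, for every bounded $b$ with spectrum in $|\xi|\le K/32$,
\begin{equation}\label{eq:rem}
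\Big|\iint b\,\mathfrak r\,dx\,dt\Big|\lesssim\norm b_{L^\infty_{t,x}}\mathcal R_K,\qquad
\mathcal R_K:=K^2D_{K/64}^2+K^{1-a}N^{1/4}\widetilde E_K^{1/2}+N^{1/2}+K^{2-2a}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W=\Delta w-\NL(U)$, and let $H$ and $D$ be as in Lemma~\ref{lem:comm}. Then $\partial_tw=i(W-H)$ and $\partial_tU=\partial_tw+i\Delta\zeta$. Therefore
\begin{align*}
\partial_t\big(|\nabla w|^2+\tfrac12|U|^4\big)&=2\nabla\cdot\re(\partial_t\bar w\,\nabla w)-2\re(\partial_t\bar w\,W)-2\im\big(\overline{\NL(U)}\Delta\zeta\big)\\
&=2\nabla\cdot\im\big((\overline W-\overline H)\nabla w\big)+2\im(\overline HW)-2\im\big(\overline{\NL(U)}\Delta\zeta\big).
\end{align*}
Adding the identity for $\partial_t|w|^2$, we obtain the stated equation with
\begin{align*}
\mathfrak j&=2\im\big((\overline W-\bar w)\nabla w-\overline{\NL(U)}\nabla\zeta\big),\\
\mathfrak r&=-2\nabla\cdot\im(\overline H\nabla w)+2\im(\overline HW)+2\im\big(\nabla\overline{\NL(U)}\cdot\nabla\zeta\big)+2\im\big(\bar w\,P_{\le K}\NL(u)\big).
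\end{align*}
The bound~\eqref{eq:flux} follows from Young's inequality and $\norm U_{L^\infty}\lesssim K$.

To prove~\eqref{eq:rem}, assume that $|b|\le1$. Then $|\nabla b|\lesssim K$ by Bernstein's inequality. In the first two terms of $\mathfrak r$ we substitute $w=U-\zeta$, and in the first one we move the divergence onto $b$. By Lemma~\ref{lem:comm}(ii), the terms without $\zeta$ contribute $O(K^2D^2)$. By Lemma~\ref{lem:comm}(i), those with $\zeta$ contribute $O(K^{2-a}D)$, which is also $O(K^2D^2)$ since $D\ge K^{-a}$. The third term of $\mathfrak r$ is $O(|U|^2(|\nabla w|+|\nabla\zeta|)|\nabla\zeta|)$. Its integral is controlled by
\[
\norm{\nabla\zeta}_{L^2_tL^\infty_x}\norm U_{L^4_{t,x}}^2\norm{\nabla w}_{L^\infty_tL^2_x}+\norm{\nabla\zeta}_{L^2_tL^\infty_x}^2\norm U_{L^\infty_tL^2_x}^2\lesssim K^{1-a}N^{1/4}\widetilde E_K^{1/2}+K^{2-2a}.
\]
The last term contributes at most $C\norm w_{L^4_{t,x}}\norm u_{L^4_{t,x}}^3\lesssim N^{1/2}$.
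\end{proof}

\subsection{Modified interaction Morawetz}
We recall the inequality of~\cite{CKSTT}, with a source term.

\begin{lemma}\label{lem:mor}
Let $g\in C^1(J;H^\infty)$ solve $i\partial_tg+\Delta g=\mu|g|^2g+G$ with $\mu\in\{0,1\}$, and let
\[
X(t,x)=\int\frac{x-y}{|x-y|}|g(t,y)|^2\,dy .
\]
Then $|X|\le\norm g_{L^2}^2$, $|\nabla X|\lesssim\norm g_{\dot H^{1/2}}^2$, and
\[
\norm g_{L^4_{t,x}}^4\lesssim\norm g_{L^\infty_t\dot H^{1/2}}^2\big(\norm g_{L^\infty_tL^2_x}^2+\norm{gG}_{L^1_{t,x}}\big)+\Big|\iint\overline G\,X\cdot\nabla g\,dx\,dt\Big| .
\]
\end{lemma}

\begin{proof}
Let $\rho=|g|^2$ and $p=2\im(\bar g\nabla g)$. By Hardy's inequality and~\cite[Lemma~2.1]{CKSTT}, uniformly in $y$,
\[
\int\frac{\rho(x)}{|x-y|}\,dx+\Big|\int\frac{x-y}{|x-y|}\cdot p(x)\,dx\Big|\lesssim\norm g_{\dot H^{1/2}}^2 .
\]
This bounds $\nabla X$, and gives $|\int X\cdot p\,dx|\lesssim\norm g_{L^2}^2\norm g_{\dot H^{1/2}}^2$. Denote by $(h_{jk})$ the Hessian of $|x|$. The local laws for mass and momentum yield
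\begin{align*}
\frac d{dt}\int X\cdot p\,dx&=\sum_{j,k}\iint h_{jk}(x-y)\big[4\rho(y)\re(\partial_j\bar g\,\partial_kg)(x)-p_j(x)p_k(y)\big]dx\,dy\\
&\quad+8\pi\int\rho^2dx+2\mu\iint\frac{\rho(x)^2\rho(y)}{|x-y|}dx\,dy\\
&\quad+\int\big[4X\cdot\re(\overline G\nabla g)+2(\nabla\cdot X)\re(\bar gG)\big]dx\\
&\quad+2\iint\frac{x-y}{|x-y|}\cdot p(x)\im(\bar gG)(y)\,dx\,dy .
\end{align*}
The first term on the right is nonnegative, by symmetrization in $x,y$ and Cauchy--Schwarz. It remains to integrate in time.
\end{proof}

\begin{proposition}\label{prop:mor}
With $D=D_{N/64}$, and for every $M\ge E$,
\begin{align}
\norm u_{L^4_{t,x}}^4&\lesssim E^{1/2}+ND^2+E^{1/2}N^{1/4}D,\label{eq:moru}\\
\norm{P_Mv}_{L^4_{t,x}}^4&\lesssim\eta_M^2\big(m_M+d_{M/16}D_{M/16}\big).\label{eq:morv}
\end{align}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:mor} to $U=P_{\le N}u$, with $\mu=1$ and with $G=H$ the commutator of Lemma~\ref{lem:comm} for $K=N$. Since $\eps\le\delta$,
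\[
\norm U_{\dot H^{1/2}}^2\lesssim\norm v_{L^2}\norm{\nabla P_{\le N}v}_{L^2}+N^{1/2-2\delta}\norm{z_0}_{H^{1/4+\delta}}^2\lesssim E^{1/2}.
\]
By Lemma~\ref{lem:comm}(i), $\norm{UH}_{L^1_{t,x}}\lesssim N^{1/4}D$. In the remaining term we split $X=P_{\le N/64}X+P_{>N/64}X$. The first part is $O(1)$, and contributes $O(ND^2)$ by Lemma~\ref{lem:comm}(ii). The second part is $O(N^{-1}\norm{\nabla X}_{L^\infty})=O(N^{-1}E^{1/2})$. As $N^{-1}\nabla U$ is a copy of $u$, it contributes $O(E^{1/2}N^{1/4}D)$. Finally $\norm{P_{>N}u}_{L^4_{t,x}}^4\lesssim D^2$ by~\eqref{eq:copy} and~\eqref{eq:d}. This proves~\eqref{eq:moru}.

For~\eqref{eq:morv}, we take $g=P_Mv$, $\mu=0$ and $G=P_M\NL(u)$. We have $|X|\lesssim m_M$ and $\norm g_{\dot H^{1/2}}^2\lesssim Mm_M=\eta_M^2$. We conclude by applying Lemma~\ref{lem:comm}(iii) to $g$ and to $M^{-1}\nabla g$.
\end{proof}

\section{Long-time bilinear estimate}\label{sec:bil}

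\subsection{Directional interaction}
A wave whose frequencies satisfy $\xi_1\sim M$ has positive current in the direction $x_1$. We need this positivity in the presence of a slowly varying weight.

\begin{lemma}\label{lem:garding}
Let $b:\R\to(0,\infty)$ be bounded, with
\begin{equation}\label{eq:slow}
|b(x)-b(x')|\le C_0K|x-x'|\jb{K(x-x')}^2\min\{b(x),b(x')\}.
\end{equation}
Let $g\in L^2(\R)$ have spectrum in $[M/8,4M]$. There is $c=c(C_0)>0$ such that, if $K\le cM$, then
\[
\int b\im(\bar gg')\,dx\ge cM\int b|g|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(0,\infty)$ be real and equal to $1$ on $[1/8,4]$. Let $T_\pm$ be the multipliers with symbols $\xi^{\pm1/2}\vartheta(\xi/M)$. Their kernels are $M^{1\pm1/2}k_\pm(Mx)$, with $k_\pm$ Schwartz. We have $g=T_-T_+g$ and $-ig'=T_+^2g$, so
\[
\int b\im(\bar gg')\,dx=\norm{b^{1/2}T_+g}_{L^2}^2+\re\int[T_+,b]g\ \overline{T_+g}\,dx .
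\]
By~\eqref{eq:slow} and Young's inequality, for $K\le M$,
\[
\norm{b^{1/2}g}_{L^2}\lesssim M^{-1/2}\norm{b^{1/2}T_+g}_{L^2},\qquad\norm{b^{-1/2}[T_+,b]g}_{L^2}\lesssim KM^{-1/2}\norm{b^{1/2}g}_{L^2}.
\]
Thus the commutator term is $O(K/M)\norm{b^{1/2}T_+g}_{L^2}^2$, and the lemma follows.
\end{proof}

The next proposition is the forced version of the directional estimate of~\cite{SZ}.

\begin{proposition}\label{prop:dir}
There is a dyadic constant $\Gamma=\Gamma(\sigma,\delta,A)$ with the following property. If $K\ge E$, $M=\Gamma K$, and $w$ is given by~\eqref{eq:w}, then
\[
\sup_{h\in\R^3}\norm{(\tau_hw)P_Mv}_{L^2_{t,x}}^2\lesssim\frac{\log M}M\Big[\widetilde E_K\big(m_M+d_{M/16}D_{M/16}\big)+m_M\mathcal R_K\Big].
\]
\end{proposition}

\begin{proof}
In this proof the implicit constants do not depend on $\Gamma$. By a smooth partition of unity in frequency, $P_Mv$ is a sum of six copies of itself, each with spectrum in one of the regions $M/8\le\pm\xi_j\le4M$. By symmetry it suffices to treat a piece $g$ with $M/8\le\xi_1\le4M$. It solves $i\partial_tg+\Delta g=G$, where $G$ is a copy of $P_M\NL(u)$.

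\emph{The weight.} Let $\varphi_0$ be the convolution on $\R$ of $\jb\cdot^{-2}$ with a nonzero, nonnegative Schwartz function whose spectrum lies in $[-1/32,1/32]$. Then $\varphi_0\sim\jb\cdot^{-2}$ and $|\varphi_0'|\lesssim\varphi_0$. Put $\varphi(x)=K\varphi_0(Kx)$ and $\Phi(x)=\int_{-\infty}^x\varphi$. Fix $h$, and for a function $\phi$ on $\R^3$ write
\[
\mathcal A\phi(x_1)=\int_{\R^3}\varphi(x_1+h_1-y_1)\phi(y)\,dy .
\]
Let $b(t,x_1)=\mathcal Ae(t)(x_1)$. Unless $e(t)$ vanishes identically, in which case the inequalities below are trivial at that time, $b(t,\cdot)$ is positive and satisfies~\eqref{eq:slow} with an absolute constant.

The spectrum of $w$ lies in $|\xi|\le2K$. Cauchy--Schwarz on the Fourier side therefore gives
\[
\norm{w(y_1,\cdot)}_{L^\infty(\R^2)}^2\lesssim\log K\,\norm{w(y_1,\cdot)}_{H^1(\R^2)}^2 .
\]
Also, $w$ is reproduced by convolution in $x_1$ with a kernel which is $O(\varphi)$. Hence
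\begin{equation}\label{eq:trace}
|w(t,x+h)|^2\lesssim(\log K)\,b(t,x_1).
\end{equation}
Similarly, $|\Delta w|^2\lesssim K^5\jb{K\cdot}^{-10}*|\nabla w|^2$. Since $\varphi(x-y)\lesssim\jb{Ky}^2\varphi(x)$, this gives $\mathcal A|\Delta w|^2\lesssim K^2b$. From~\eqref{eq:flux} and $\norm\varphi_{L^\infty}\lesssim K$ we deduce
\begin{equation}\label{eq:Aj}
\mathcal A|\mathfrak j|\lesssim Kb+\norm{\nabla\zeta(t)}_{L^\infty}^2 .
\end{equation}

\emph{The interaction functional.} Define
\[
I(t)=\iint\Phi(x_1+h_1-y_1)\,|g(t,x)|^2\,e(t,y)\,dx\,dy .
\]
By~\eqref{eq:L2} and~\eqref{eq:etotal}, $|I|\lesssim m_M\widetilde E_K$. We differentiate in time, using $\partial_t|g|^2=-2\nabla\cdot\im(\bar g\nabla g)+2\im(\bar gG)$ and Proposition~\ref{prop:energy}:
\begin{align*}
I'(t)&=2\int b\im(\bar g\,\partial_1g)\,dx+\int|g|^2\,\mathcal A\mathfrak j_1\,dx\\
&\quad+2\iint\Phi(x_1+h_1-y_1)\im(\bar gG)(x)\,e(y)\,dx\,dy+\int\tilde b\,\mathfrak r\,dy ,
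\end{align*}
where $\tilde b(t,y)=\int\Phi(x_1+h_1-y_1)|g(t,x)|^2dx$. We integrate over $J$ and consider the four terms in turn.

For $\Gamma$ large, the first one is at least $cM\iint b|g|^2$, by Lemma~\ref{lem:garding} in the variable $x_1$. By~\eqref{eq:Aj}, the second one is $O(K\iint b|g|^2+m_MK^{2-2a})$. By Lemma~\ref{lem:comm}(iii), the third one is $O(\widetilde E_Kd_{M/16}D_{M/16})$. The function $\tilde b$ is $O(m_M)$ and has spectrum in $|\xi|\le K/32$, so the last term is $O(m_M\mathcal R_K)$ by~\eqref{eq:rem}. For $\Gamma$ large we can absorb $K\iint b|g|^2$, and we obtain
\[
M\iint b|g|^2\,dx\,dt\lesssim\widetilde E_K\big(m_M+d_{M/16}D_{M/16}\big)+m_M\mathcal R_K .
\]
Together with~\eqref{eq:trace}, this proves the proposition.
\end{proof}

\subsection{Induction on frequency}
The constant $\Gamma$ is now fixed.

\begin{proposition}\label{prop:bilinear}
Assume~\eqref{eq:H}, with $N$ large enough. Then for all $K\ge N/64$,
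\begin{equation}\label{eq:bilinear}
d_K\lesssim\theta_K:=(\eta_Km_K\log K)^{1/2}.
\end{equation}
Consequently, with $\kappa=\eps/5$,
\begin{equation}\label{eq:small}
d_KD_K\lesssim K^{-\kappa}m_K\quad(K\ge N/64),\qquad N^2D_{N/64}^2\lesssim N^{-\kappa}E .
\end{equation}
\end{proposition}

\begin{proof}
Let $M\ge N^{1-\eps/2}$ and $K=M/\Gamma$, so that $K\ge E$ for $N$ large. We abbreviate
\[
m=m_M,\qquad\eta=\eta_M,\qquad d=d_{K/64},\qquad\nu=M^{-a}.
\]
To estimate $\norm{P_Mv}_\B$, we decompose
\[
u=w+P_{>K^{1/3}}z+P_{>K}v .
\]

\emph{Contribution of $w$.} By~\eqref{eq:eta}, $\widetilde E_K/M\lesssim\eta^2+M^{-1/2}\lesssim\eta$. Moreover
\[
M^{1-2a}N^{1/2}=(E/M)^{1/2}N^{\eps/2}M^{-2\delta}\le\eta ,
\]
because $M\ge N^{1/2}$ and $\eps\le\delta$. Using $K^{1-a}N^{1/4}\widetilde E_K^{1/2}\le\widetilde E_K+K^{2-2a}N^{1/2}$, we find $\mathcal R_K/M\lesssim M(d+\nu)^2+\eta$. Since $Mm=\eta^2$, Proposition~\ref{prop:dir} gives
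\[
\norm{(\tau_hw)P_Mv}_{L^2_{t,x}}^2\lesssim\log M\,\big[\eta(m+d^2+d\nu)+\eta^2(d+\nu)^2\big].
\]

\emph{Contribution of $P_{>K^{1/3}}z$.} By Lemma~\ref{lem:z}, \eqref{eq:L2} and~\eqref{eq:eta},
\[
\norm{(\tau_hP_{>K^{1/3}}z)P_Mv}_{L^2_{t,x}}^2\lesssim M^{-2a/3}m\le M^{-1/2}m\le\eta m .
\]

\emph{Contribution of $P_{>K}v$.} We write one of the two factors in $(P_{>K}v)^2$ as $P_{>K}u-P_{>K}z$. This shows that $\norm{P_{>K}v}_{L^4_{t,x}}^2\lesssim d+\nu m^{1/2}$. By H\"older's inequality and~\eqref{eq:morv},
\[
\norm{(\tau_hP_{>K}v)P_Mv}_{L^2_{t,x}}^2\lesssim(d+\nu m^{1/2})\,\eta\,(m+d^2+d\nu)^{1/2}\lesssim\eta(m+d^2+d\nu).
\]

\emph{The recursion.} We have $\eta d\nu\le\eta^\delta d^2+\eta^{2-\delta}\nu^2$. By~\eqref{eq:eta},
\[
\eta^{1-\delta}\nu^2=\eta^{-\delta}M^{-1-2\delta}m^{1/2}\le M^{\delta/2}M^{-2\delta}m\le m .
\]
The three contributions therefore add up to
\[
\norm{P_Mv}_\B^2\lesssim\log M\,\big(\eta m+\eta^\delta d^2\big).
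\]
Let $\gamma=\delta\eps/10$ and $\Gamma_1=64\Gamma$. As $\eta\le M^{-\eps/4}$, we obtain $\norm{P_Mv}_\B\lesssim\theta_M+M^{-\gamma}d_{M/\Gamma_1}$. Now let $K\ge N^{1-\eps/2}$ be arbitrary. Summing over $M>K$ and using~\eqref{eq:d}, we get
\begin{equation}\label{eq:rec}
d_K\lesssim\theta_K+K^{-\gamma}d_{K/\Gamma_1}.
\end{equation}
Fix an integer $k\ge2/\gamma$. If $K\ge N/64$ and $N$ is large, then $K/\Gamma_1^k\ge N^{1-\eps/2}$, so that~\eqref{eq:rec} can be iterated $k$ times. We have $\theta_{K/\Gamma_1^j}\lesssim\theta_K$ for $j\le k$. The crude bound in~\eqref{eq:d} then yields
\[
d_K\lesssim\theta_K+K^{-2}N^{1/4}.
\]
Since $\theta_K\gtrsim K^{-5/4}$ by~\eqref{eq:eta}, this proves~\eqref{eq:bilinear}.

Finally, $\theta_K^2\lesssim K^{-\kappa}m_K$. Using $m_K\ge K^{-2}$ once more,
\[
\theta_KK^{-a}=(\log K)^{1/2}K^{-1/2-\delta}m_K^{3/4}\le(\log K)^{1/2}K^{-\delta}m_K\lesssim K^{-\kappa}m_K .
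\]
We also have $N^{2-2a}\le N^{1/2}\le N^{-\kappa}E$. These bounds give~\eqref{eq:small}.
\end{proof}

\section{Almost-sure global well-posedness and scattering}\label{sec:final}

\subsection{Double bootstrap argument}

\begin{proposition}\label{prop:boot}
There is $N=N(\sigma,\delta,A)$ such that~\eqref{eq:H} holds on $[0,T]$ for every $T>0$. Moreover, for all $K>N$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\norm{P_Kv(t)}_{L^2}^2\le\norm{P_Kv_0}_{L^2}^2+CK^{-\kappa}m_K .
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ and $e$ be defined as in~\eqref{eq:w}, with $K=N$. We have
\[
\norm{P_{\le N}v_0}_{L^4}^4\lesssim\norm{v_0}_{\dot H^{1/2}}^2\norm{\nabla P_{\le N}v_0}_{L^2}^2\lesssim N^{2-2\sigma}.
\]
With Lemma~\ref{lem:z} and the choice of $\eps$, this gives
\begin{equation}\label{eq:initial}
\mathcal E(0)+\int e(0)\,dx\lesssim N^{2-2\sigma}+N^{1/2}\lesssim N^{-\eps}E .
\end{equation}
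Thus~\eqref{eq:H} holds for small $T$ when $N$ is large. Both quantities in~\eqref{eq:H} depend continuously on $T$. It is therefore enough to show that~\eqref{eq:H} implies~\eqref{eq:tail} on $J$, as well as
\begin{equation}\label{eq:improved}
\sup_J\mathcal E\lesssim N^{-\kappa}E,\qquad\norm u_{L^4_{t,x}}^4\lesssim N^{-\eps/2}N^{1/2}.
\end{equation}

\emph{The spacetime norm.} By~\eqref{eq:small}, $D_{N/64}\lesssim N^{-1/2}$. Hence~\eqref{eq:moru} gives $\norm u_{L^4_{t,x}}^4\lesssim E^{1/2}$, which is the second bound in~\eqref{eq:improved}.

\emph{Low frequencies.} We have $\widetilde E_N\lesssim E$. By~\eqref{eq:small},
\[
\mathcal R_N\lesssim N^{-\kappa}E+N^{1/2-\delta}E^{1/2}+N^{1/2}\lesssim N^{-\kappa}E ,
\]
since $N^{1/2-\delta}E^{1/2}=N^{\eps/2-\delta}E$. We apply Proposition~\ref{prop:energy} with $b$ the indicator function of the time interval $[0,t]$. With~\eqref{eq:initial}, we obtain for $t\in J$
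\[
\norm{\nabla P_{\le N}v(t)}_{L^2}^2+\norm{P_{\le N}u(t)}_{L^4}^4\lesssim\int e(t)\,dx+N^{1/2}\lesssim N^{-\kappa}E .
\]

\emph{High frequencies.} For $K>N$,
\[
\frac d{dt}\norm{P_Kv}_{L^2}^2=2\im\int\overline{P_Kv}\,P_K\NL(u)\,dx .
\]
Lemma~\ref{lem:comm}(iii) and~\eqref{eq:small} now give~\eqref{eq:tail} on $J$. As $N^{2-2\sigma}K^{2\sigma}m_K=E$, it follows that
\[
N^{2-2\sigma}\sum_{K>N}K^{2\sigma}\norm{P_Kv(t)}_{L^2}^2\lesssim N^{2-2\sigma}+E\sum_{K>N}K^{-\kappa}\lesssim N^{-\kappa}E .
\]
This completes the proof of~\eqref{eq:improved}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The data $P_{\le n}v_0$ and $P_{\le n}z_0$ belong to $H^\infty$, and their norms in $H^\sigma$ and $Z_\delta$ are $O(A)$ uniformly in $n$. So Proposition~\ref{prop:boot} applies to $u^n$ with $N$ independent of $n$. It also applies to $\overline{u^n(-t)}$, because both norms are invariant under complex conjugation. The bounds~\eqref{eq:H} and~\eqref{eq:L2} give the first line of~\eqref{eq:goal}. By~\eqref{eq:tail}, for $K>N$,
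\[
\sup_n\norm{P_{>K}v^n}_{L^\infty(\R;H^\sigma)}^2\lesssim\sum_{M>K}M^{2\sigma}\norm{P_Mv_0}_{L^2}^2+N^{2\sigma-2}E\,K^{-\kappa}.
\]
The right-hand side tends to zero as $K\to\infty$. We conclude by Proposition~\ref{prop:cond}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:haar}]
By Proposition~\ref{prop:split}, the random data $u_0$ can almost surely be written as $v_0+z_0$, with $v_0\in H^\sigma$ and $z_0\in Z_\delta$. Let $u$ and $v$ be given by Theorem~\ref{thm:det}. Then $u-\e^{it\Delta}u_0=v-\e^{it\Delta}v_0$ belongs to $C(\R;H^\sigma)$, and the uniqueness classes in the theorems coincide. The scattering statement holds with $u_\pm=\lim_{t\to\pm\infty}\e^{-it\Delta}v(t)-v_0$.

A radial function in $H^s$ belongs to $H^{s,1/2}$, and for $\alpha=1/2$ condition~\eqref{eq:range} reads $s>1/4$. This gives~(a). The right-hand side of~\eqref{eq:range} tends to $(1-\alpha)/2$ as $\sigma\to1/2$, which gives~(b).
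\end{proof}

\end{document}
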